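\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Tow}{\mathbf{Tow}}
\newcommand{\Nat}{\mathrm{Nat}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Stability of the locale axioms with coequalizers]{Stability of the locale axioms with coequalizers under groups and groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

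\begin{abstract}
Townsend proved that a list of axioms for the category of locales passes from a category $\C$ to its category $[G,\C]$ of $G$-objects, once the existence of coequalizers is removed from the list. We show that the whole list, coequalizers included, passes to $[G,\C]$ when $G$ is an open or compact group, or more generally an open or proper groupoid. If $\C$ is the category of locales in a topos with a natural numbers object, the same holds for every groupoid.

For general $\C$ some condition on $G$ is necessary. We construct a category, made of towers of locales, that satisfies the whole list and contains an abelian group whose $G$-objects do not have coequalizers.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group in a category $\C$ with finite products. A property of $\C$ is called \emph{$G$-stable} if it is inherited by the category $[G,\C]$ of $G$-objects. Having coequalizers is $G$-stable when $G\times(\_)$ preserves them, because the action then passes to the quotient. This covers sets, but among localic groups it covers only the locally compact ones.

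Townsend has developed a part of locale theory from categorical axioms (\cite{T05}, \cite{T10}, \cite{T12}). The main theorem of \cite{T15} says that the axioms are $G$-stable for every $G$, provided one of them, the existence of coequalizers, is given up. It is suggested there that some such change is needed, since coequalizers of locales are not stable under products. The aim of this paper is to settle the stability question for the unchanged axioms.

We first show that they are stable under all open groups and all compact groups, and under open and proper groupoids (Theorem \ref{open}). In these cases a diagram of $G$-objects, of any shape, has a colimit as soon as its underlying diagram does, although the two colimits may differ. For locales we then remove the condition on the groupoid. If $\E$ is a topos with a natural numbers object, then $[\bG,\Loc_\E]$ satisfies the unchanged axioms for every localic groupoid $\bG$, and it is cocomplete if $\E$ is a Grothendieck topos (Theorem \ref{locales}).

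These two results suggest that the unchanged axioms might be stable under every group in every model. They are not (Theorem \ref{counter}). The counterexample lives in a new model, the category of towers of locales. We end by identifying the weakest strengthening of the coequalizer axiom that is stable under all groupoids.

Colimits of algebras for a monad have been much studied; see Linton \cite{L69} and Ad\'amek \cite{A77}, who shows that the algebras over a cocomplete category need not be cocomplete. Cocompleteness for actions of a topological group is classical (\cite{dV75}). There one can use the fact that products preserve surjections, which fails for locales. The coequalizers found in Section 5 of \cite{T15} are of two special kinds, triquotient surjections and orbit objects, and both are formed in $\C$.

\section{The axioms and the main categorical result}

For objects $\bS$ and $X$ of a category $\C$ with finite products, $\bS^X$ denotes the presheaf $Z\mapsto\C(Z\times X,\bS)$. We write $\Nat[A,B]$ for the natural transformations between two presheaves. Lattices are bounded and their homomorphisms preserve the bounds. The axioms of \cite{T15} are as follows.

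\medskip
{\bf Axiom 1.} \emph{$\C$ is enriched in posets and has finite limits and finite coproducts, whose universal properties are order isomorphisms.}

{\bf Axiom 2.} \emph{Finite coproducts are stable under pullback.}

{\bf Axiom 3.} \emph{There is a distributive lattice $\bS$, with its operations adjoint to the diagonals, such that a map $X\to\bS$ is determined by the pullback along it of $1$, and also by the pullback along it of $0$.}

{\bf Axiom 4.} \emph{For each $X$ there is an object $\bP X$ and an order isomorphism $\C(Y,\bP X)\cong\Nat[\bS^X,\bS^Y]$, natural in $Y$.}

{\bf Axiom 5.} \emph{Each lattice homomorphism $\bS^X\to\bS^Y$ equals $\bS^f$ for exactly one $f:Y\to X$.}

{\bf Axiom 6.} \emph{Each inflationary idempotent join semilattice homomorphism on $\bS^X$ splits, by join semilattice homomorphisms, through some $\bS^Q$. The same holds with `deflationary' and `meet' in place of `inflationary' and `join'.}

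{\bf Axiom 7.} \emph{If $e:E\to X$ is the equalizer of $f,g:X\rightrightarrows Y$ then, among presheaves of the form $\bS^W$, the map $\bS^e$ is the coequalizer of the two maps $\bS^X\times\bS^X\times\bS^Y\rightrightarrows\bS^X$ that send $(a,b,c)$ to $a\sqcap(b\sqcup\bS^fc)$ and $a\sqcap(b\sqcup\bS^gc)$.}
\medskip

A model of these seven axioms is a \emph{category of spaces}. The notion is invariant under reversing the order. The axiom omitted in \cite{T15} is:

\medskip
{\bf Axiom 8.} \emph{$\C$ has coequalizers.}
\medskip

The category $\Loc_\E$ of locales in an elementary topos $\E$ satisfies all eight. We take from \cite{T15} the following theorem: \emph{if $\bG$ is a groupoid in a category of spaces $\C$, then $[\bG,\C]$ is a category of spaces, with the order inherited from $\C$ and with $\bS\times G_0$, trivially acted on, in the role of $\bS$.} This is Theorem 3.5 there for groups, and Theorem 6.3, whose proof is given in outline, for groupoids. Our concern is therefore with Axiom 8.

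For the rest of this section let $\D$ be a category of spaces; it will later be $[\bG,\C]$. Let $\K$ be the full subcategory of $[\D^{op},\mathbf{Set}]$ on the retracts of the presheaves $\bS^X$. Idempotents split in $\K$. It is closed under finite products, since Axiom 2 gives $\bS^X\times\bS^Y\cong\bS^{X+Y}$ and $1\cong\bS^0$.

The first lemma recovers a space from a lattice as an equalizer inside a double exponential. This idea is familiar from Taylor's treatment of sobriety (\cite{Ta02}) and from the lower and upper power objects of \cite{T05}.

\begin{lemma}\label{spec}
For every $A$ in $\K$ the presheaf $W\mapsto\Nat[A,\bS^W]$ is representable. If $A$ is a lattice in $\K$, so is the subpresheaf of lattice homomorphisms.
\end{lemma}
\begin{proof}
By Axiom 4 the first presheaf is a retract of a representable. It is representable because $\D$ has equalizers. The four equations that define a homomorphism exhibit the second presheaf as the equalizer of a pair of maps
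\[
\Nat[A,\bS^W]\rightrightarrows\Nat[A\times A,\bS^W]^2\times\Nat[1,\bS^W]^2,
\]
natural in $W$. So it is a finite limit of representables.
\end{proof}

\begin{proposition}\label{criterion}
A diagram $(Y_j)$ in $\D$ has a colimit if and only if the diagram $(\bS^{Y_j})$ has a limit in $\K$. The universal property of any colimit in $\D$ is an order isomorphism.
\end{proposition}
\begin{proof}
Representable presheaves send colimits to limits. Hence, by the lemma, $\bS^{(\_)}$ sends colimits in $\D$ to limits in $\K$.

Conversely let $\lambda_j:A\to\bS^{Y_j}$ be a limit in $\K$. The diagram consists of lattice homomorphisms, so $A$ has a lattice structure making it the limit among lattices in $\K$. By the lemma there is a universal homomorphism $\phi:A\to\bS^Q$. Thus $\lambda_j=\bS^{q_j}\phi$ for unique maps $q_j:Y_j\to Q$, and by uniqueness these form a cocone. Let $\psi:\bS^Q\to A$ be the homomorphism with $\lambda_j\psi=\bS^{q_j}$. Then $\lambda_j\psi\phi=\lambda_j$ for all $j$, so $\psi\phi=Id$. By Axiom 5, $\phi\psi=\bS^r$ for some $r:Q\to Q$. Since $\bS^r\phi=\phi$, universality gives $r=Id$. So $\phi$ is an isomorphism and $\bS^Q$ is the limit of the lattices $\bS^{Y_j}$. Considering homomorphisms out of $\bS^W$, Axiom 5 now gives $\D(Q,W)\cong\lim_j\D(Y_j,W)$.

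For the last claim let $q_j:Y_j\to Q$ be a colimit, and let $h,k:Q\to W$ satisfy $hq_j\sqsubseteq kq_j$ for all $j$. The $\bS^{q_j}$ are jointly monic in $\K$ and preserve meets, so $\bS^h\sqsubseteq\bS^k$. By distributivity it follows that
\[
u\mapsto \bS^{h\pi_1}(u)\sqcup(\pi_2\sqcap\bS^{k\pi_1}(u))
\]
is a lattice homomorphism $\bS^W\to\bS^{Q\times\bS}$. By Axiom 5 it comes from a map $Q\times\bS\to W$ that restricts to $h$ at $0$ and to $k$ at $1$. As $0\sqsubseteq1$, we have $h\sqsubseteq k$.
\end{proof}

In particular it makes no difference whether Axiom 8 is read in the order enriched sense. The advantage of $\K$ is that a map with no section in $\D$ may acquire a splitting there. This gives our main categorical result.

\begin{proposition}\label{main}
Let $T$ be an object of a category of spaces $\D$ such that $\bS^{!}:\bS^1\to\bS^T$ has a retraction. Then a diagram $(Y_j)$ has a colimit whenever $(T\times Y_j)$ has one.
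\end{proposition}
\begin{proof}
Let $t$ be the retraction. Its components at the objects $Z\times Y$ define a retraction $\bS^{T\times Y}\to\bS^Y$ of $\bS^{\pi_2}$, natural in $Y$. So the diagram $(\bS^{Y_j})$ is a retract of the diagram $(\bS^{T\times Y_j})$, which has a limit in $\K$ by Proposition \ref{criterion}. The presheaf on $\K$ of cones over $(\bS^{Y_j})$ is therefore a retract of a representable. It is representable because idempotents split in $\K$. Now apply Proposition \ref{criterion} again.
\end{proof}

The hypothesis holds whenever $T\to1$ is a triquotient surjection (\cite{P97}; \cite{T15}, Definition 5.1).

\section{Keeping coequalizers: open and proper groupoids}

A map $r:X\to Y$ in a category of spaces is \emph{open} if $\bS^r$ has a left adjoint $\exists_r$ with $\exists_r(u\sqcap\bS^rv)=\exists_ru\sqcap v$. We use the following result of \cite{T10}, recalled in Section 4 of \cite{T15}. If $r$ is open, then so is its pullback $r'$ along any map $h$, and the Beck--Chevalley equation $\bS^h\exists_r=\exists_{r'}\bS^{h'}$ holds, where $h'$ is the fourth side of the square. \emph{Proper} is the order dual of open.

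Let $\bG$ be a groupoid with source and target maps $d_0,d_1:G_1\rightrightarrows G_0$. It is \emph{open} (\emph{proper}) if $d_1$ is. For $G_0=1$ these are the open (compact) groups. The forgetful functor $U:[\bG,\C]\to\C/G_0$ creates limits and has a left adjoint $F=G_1\times_{G_0}(\_)$. Let $T=F1$; this is $G_1$, lying over $G_0$ by $d_1$ and acted on by composition. The formula $(g,y)\mapsto(g,gy)$ defines a natural isomorphism of $\bG$-objects
\begin{equation}\label{shear}
FUY\cong T\times Y.
\end{equation}

The retraction that we need is quantification over the groupoid. Such quantifiers are a standard tool for open groupoids; compare the Vaught transforms in \cite{C22}, and Lemma 4.2 of \cite{T15}, whose argument we adapt.

\begin{lemma}\label{average}
If $\bG$ is an open or proper groupoid in a category of spaces $\C$, then $\bS^1\to\bS^T$, formed relative to $[\bG,\C]$, has a retraction.
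\end{lemma}
\begin{proof}
By order duality we may assume that $\bG$ is open. For a $\bG$-object $Z$ with action $a$, the elements of $\bS^1(Z)$ are the maps $u:Z\to\bS$ of $\C$ that are invariant, meaning that $ua=u\pi_2$ on $G_1\times_{G_0}Z$. The elements of $\bS^T(Z)$ are the invariant maps on the product $Z'=Z\times T$ of $\bG$-objects. Write $a'$ for the action on $Z'$.

In $\C$ the projection $r:Z'\to Z$ is a pullback of $d_1$, so it is open and has a section. Thus $\bS^r$ is monic, and $\exists_r\bS^r=Id$. Consider the square
\[
\begin{array}{ccc}
G_1\times_{G_0}Z' & \longrightarrow & Z'\\
{\scriptstyle Id\times r}\big\downarrow & & \big\downarrow{\scriptstyle r}\\
G_1\times_{G_0}Z & \longrightarrow & Z.
\end{array}
\]
It is a pullback when the horizontal maps are the projections. It is also a pullback when they are the actions, since these differ from the projections by the natural involution $(g,z)\mapsto(g^{-1},gz)$. For an invariant $u:Z'\to\bS$, Beck--Chevalley therefore gives
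\[
(\exists_ru)a=\exists_{Id\times r}(ua')=\exists_{Id\times r}(u\pi_2)=(\exists_ru)\pi_2.
\]
So $\exists_r$ restricts to a retraction $\bS^T(Z)\to\bS^1(Z)$. It is natural in $Z$, again by Beck--Chevalley.
\end{proof}

\begin{theorem}\label{open}
Let $\bG$ be an open or proper groupoid in a category of spaces $\C$. A diagram in $[\bG,\C]$ has a colimit whenever its underlying diagram in $\C$ has one. In particular, if $\C$ satisfies Axioms 1--8 then so does $[\bG,\C]$.
\end{theorem}
\begin{proof}
Let $(Y_j)$ be the diagram. A colimit of its underlying diagram maps to $G_0$, and is then a colimit of $(UY_j)$ in $\C/G_0$. The left adjoint $F$ preserves this colimit, so by (\ref{shear}) the diagram $(T\times Y_j)$ has a colimit in $[\bG,\C]$. By Lemma \ref{average} we may apply Proposition \ref{main} with $\D=[\bG,\C]$.
\end{proof}

The same proof works for any groupoid such that $T\to1$ is a triquotient surjection of $\bG$-objects. The colimits obtained are in general different from those of $\C$.

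\begin{example}\upshape
Let $G$ be a localic group over the classical category of sets. It is open, as every locale is. Suppose that $U:[G,\Loc]\to\Loc$ preserves coequalizers. Then so does $UF=G\times(\_)$, which also preserves coproducts. Hence the presheaf $\bS^G$ sends all small colimits to limits. It is a quotient of a representable (see the proof of Lemma \ref{finite}), so it is representable by Freyd's theorem. By Hyland's theorem (\cite{J82}, VII 4.11) this means that $G$ is locally compact. So for $G=\mathbb{Z}^{\mathbb{N}}$ coequalizers of $G$-locales exist, but $U$ does not preserve them.
\end{example}

\section{Keeping coequalizers: arbitrary localic groupoids}

Let $\E$ be a topos with a natural numbers object. We argue in its internal logic, so `set' means object of $\E$. We write $\OO X$ for the frame of a locale $X$. Inverses are not used in this section, and $\bG$ may be any internal category of $\Loc_\E$.

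We follow the proof of the adjoint functor theorem. The difficulty is to find a solution set. Products of locales do not preserve epimorphisms, so we cannot argue that the image of a $\bG$-homomorphism $Y\to W$ is closed under the action. The next lemma encloses the image in a sublocale that is closed under the action and whose size is bounded independently of $W$.

\begin{lemma}\label{bound}
Let $\Lambda$ be the set of finite lists of elements of $\OO G_1$. Every $\bG$-homomorphism $h:Y\to W$ factors through a sublocale $I$ of $W$, closed under the action, such that the set $\OO I$ is a quotient of a subset of $(\OO Y)^{\Lambda}$.
\end{lemma}
\begin{proof}
Let $a:G_1\times_{G_0}W\to W$ be the action. For $x\in\OO W$ and $u\in\OO G_1$ put
\[
x_u=\bigvee\{v\in\OO W\mid\pi_1^*u\wedge\pi_2^*v\leq a^*x\}.
\]
Every open of $G_1\times_{G_0}W$ is a join of opens $\pi_1^*u\wedge\pi_2^*v$, so
\begin{equation}\label{expand}
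a^*x=\bigvee_{u\in\OO G_1}\pi_1^*u\wedge\pi_2^*x_u.
\end{equation}
Define $\tau:\OO W\to(\OO Y)^\Lambda$ by
\[
\tau(x)(u_1,\dots,u_n)=h^*\big((\cdots(x_{u_1})_{u_2}\cdots)_{u_n}\big),
\]
with value $h^*x$ at the empty list. If $\tau(x)=\tau(x')$, then $h^*x=h^*x'$ and $\tau(x_u)=\tau(x'_u)$ for all $u$.

Let $i:I\to W$ be the sublocale obtained by imposing the relation $x=x'$ whenever $\tau(x)=\tau(x')$. Then $h$ factors through $I$. The surjection $i^*$ is constant on the fibres of $\tau$, so $\OO I$ is a quotient of the image of $\tau$. Finally, if $\tau(x)=\tau(x')$ then $i^*x_u=i^*x'_u$ for all $u$, and so $(Id\times i)^*a^*x=(Id\times i)^*a^*x'$ by (\ref{expand}). Hence $a(Id\times i)$ factors through $I$.
\end{proof}

\begin{theorem}\label{locales}
Let $\E$ be a topos with a natural numbers object and $\bG$ an internal category of $\Loc_\E$. Then $[\bG,\Loc_\E]$ has coequalizers, and it has all small colimits if $\E$ is a Grothendieck topos. In particular $[\bG,\Loc_\E]$ satisfies Axioms 1--8 for every localic groupoid $\bG$.
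\end{theorem}
\begin{proof}
Given $\bG$-homomorphisms $f,g:X\rightrightarrows Y$, call a $\bG$-homomorphism $h:Y\to W$ a cocone if $hf=hg$. Consider the cocones $Y\to I$ for which the underlying set of $\OO I$ is the set of classes of a partial equivalence relation on $(\OO Y)^\Lambda$. Such a cocone is specified by that relation, an order on its classes, and three frame homomorphisms
\[
\OO G_0\to\OO I,\qquad \OO I\to\OO(G_1\times_{G_0}I),\qquad \OO I\to\OO Y.
\]
Opens of $G_1\times_{G_0}I$ can be taken to be subsets of $\OO G_1\times\OO I$. So all these data lie in fixed iterated power sets, and the cocones in question form a family indexed by a set. By Lemma \ref{bound}, every cocone factors through a member of the family. The member is defined explicitly, so no choice is involved.

Let $V$ be the product over $G_0$ of the codomains of this family, with the componentwise action. It comes with a cocone $Y\to V$ through which every cocone factors. Let $Q$ be the intersection of all sublocales of $V$ that are closed under the action and through which $Y\to V$ factors. Then $Q$ has both of these properties. We obtain a cocone $q:Y\to Q$ through which every cocone factors.

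Suppose that $k,k':Q\to W$ are $\bG$-homomorphisms with $kq=k'q$. Their equalizer is one of the sublocales that we intersected, so it is all of $Q$ and $k=k'$. Thus $q$ is the coequalizer.

If $\E$ is a Grothendieck topos, small coproducts exist in $\Loc_\E$ and are stable under pullback. They therefore lift to $[\bG,\Loc_\E]$, which then has all small colimits.
\end{proof}

The natural numbers object is used only to form lists. By Theorem \ref{open} it can be dispensed with for open or proper groupoids. We do not know whether it can be dispensed with for the others.

\section{A category of spaces whose coequalizers are not $G$-stable}

To form a coequalizer of $G$-objects one may have to take a quotient, add the relations forced by the action, take a quotient again, and so on indefinitely. In this section we give a model of Axioms 1--8 in which that process cannot be completed.

\subsection{Towers of locales}
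Let $\LL=\Loc_\E$ for a topos $\E$. A \emph{tower} $X$ is a sequence of maps $p_i:X_{i+1}\to X_i$ of $\LL$, indexed by the ordinary natural numbers. Towers form a full subcategory $\Tow(\LL)$ of the category of pro-objects, with hom posets
\[
\Tow(\LL)(Y,X)=\lim_i\colim_j\LL(Y_j,X_i).
\]
We identify $\LL$ with the constant towers. A tower is isomorphic to each of its cofinal subtowers, and by passing to these any finite family of morphisms with a common codomain can be given levelwise. Finite limits and finite colimits exist and are computed levelwise (see the Appendix of \cite{AM69}). This follows from the formula above, because finite limits commute with limits and with filtered colimits. They do so in posets as well as in sets, so the universal properties are order isomorphisms.

We need the theorem of Vickers and Townsend \cite{VT04}: natural transformations $\bS^X\to\bS^Y$ over $\LL$ correspond, compatibly with composition and order, to maps $\OO X\to\OO Y$ that preserve directed joins. A transformation preserves finite joins, or finite meets, exactly when the corresponding map does.

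\begin{lemma}\label{finite}
For a locale $X$ and a tower $Y$ the canonical map
\[
\colim_j\Nat[\bS^X,\bS^{Y_j}]\to\Nat[\bS^X,\colim_j\bS^{Y_j}]
\]
is an order isomorphism, all presheaves being taken on $\LL$.
\end{lemma}
\begin{proof}
The map is a lattice homomorphism, so it is enough to show that it is a bijection. With a representable presheaf in place of $\bS^X$, bijectivity holds by Yoneda's lemma.

A presentation of $\OO X$ exhibits $X$ as an equalizer $e:X\to X'$ of a pair $X'\rightrightarrows X''$, where $X'$ and $X''$ have free frames. These two locales are locally compact, so $\bS^{X'}$ and $R=\bS^{X'}\times\bS^{X'}\times\bS^{X''}$ are representable. Each $Z\times X$ is a sublocale of $Z\times X'$, so each of its opens extends to $Z\times X'$. Thus $\bS^e:\bS^{X'}\to\bS^X$ is an epimorphism of presheaves.

Given $\alpha:\bS^X\to\colim_j\bS^{Y_j}$, the composite $\alpha\bS^e$ is represented by some $\beta:\bS^{X'}\to\bS^{Y_j}$. After increasing $j$, $\beta$ coequalizes the pair $R\rightrightarrows\bS^{X'}$ of Axiom 7. So $\beta=\beta'\bS^e$ for some $\beta'$, and $\beta'$ represents $\alpha$ because $\bS^e$ is an epimorphism. This proves surjectivity. If two maps $\bS^X\to\bS^{Y_j}$ agree in the colimit, then their composites with $\bS^e$ agree at some later stage, and hence so do they.
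\end{proof}

\begin{proposition}\label{towers}
$\Tow(\LL)$ satisfies Axioms 1--8, with the constant tower $\bS$ as the lattice of Axiom 3.
\end{proposition}
\begin{proof}
Axioms 1, 2 and 8 hold because finite limits and colimits are levelwise.

For Axiom 3, let $a,b:X\to\bS$ have the same pullback of $1$, and represent both at a common level. Each is equal to $1$ on the pullback of $1$ along the other. These two equations hold at some later level. At that level the two pullbacks coincide, so $a=b$. The argument for $0$ is the same.

For towers $X$ and $Z$ we have $\bS^X(Z)=\colim_k\colim_i\LL(Z_k\times X_i,\bS)$. So $\bS^X$ restricts on $\LL$ to $\colim_i\bS^{X_i}$, and $\bS^X(Z)=\colim_k\bS^X(Z_k)$. By the latter equation, any natural transformation between the restrictions of $\bS^X$ and $\bS^Y$ extends uniquely to all towers. Lemma \ref{finite} now gives an order isomorphism
\begin{equation}\label{nat}
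\Nat[\bS^X,\bS^Y]\cong\lim_i\colim_j\Nat[\bS^{X_i},\bS^{Y_j}].
\end{equation}
Here the left side is taken over $\Tow(\LL)$ and the right side over $\LL$, and transformations are composed by composing representatives.

The right side of (\ref{nat}) is $\Tow(\LL)(Y,(\bP X_i)_i)$, naturally in $Y$. This is Axiom 4. For Axiom 7, give the parallel pair and its equalizer levelwise. The axiom says that $\Nat[\_,\bS^W]$ sends a certain fork to an equalizer. By (\ref{nat}) the resulting fork is a limit of filtered colimits of the corresponding equalizers for $\LL$, so it is an equalizer.

For Axiom 5, let $\alpha:\bS^X\to\bS^Y$ be a lattice homomorphism, with representatives $\alpha_i:\bS^{X_i}\to\bS^{Y_j}$. Preservation of a lattice operation by $\alpha_i$ is an equation between transformations with domain $\bS^{X_i+X_i}$ or $\bS^0$. By (\ref{nat}) each of these equations holds once $j$ is large enough. Then $\alpha_i=\bS^{f_i}$ for some $f_i:Y_j\to X_i$. By the uniqueness in Axiom 5 for $\LL$, the class of $f_i$ in $\colim_j\LL(Y_j,X_i)$ is uniquely determined and these classes are compatible. They form the unique $f$ with $\alpha=\bS^f$.

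For Axiom 6, let $\alpha$ be an inflationary idempotent join semilattice homomorphism on $\bS^X$. After passing to a cofinal subtower we can represent $\alpha$ by maps $\alpha_i:\OO X_i\to\OO X_{i+1}$ that preserve all joins and satisfy
\begin{equation}\label{idem}
p_i^*\leq\alpha_i,\qquad \alpha_{i+1}p_i^*=p_{i+1}^*\alpha_i=\alpha_{i+1}\alpha_i.
\end{equation}
Indeed the levels can be chosen one at a time. Each choice has to meet finitely many conditions, and by (\ref{nat}) these hold at every sufficiently high level. Put
\[
A_i=\{u\in\OO X_i\mid\alpha_iu=p_i^*u\}=\{u\in\OO X_i\mid\alpha_iu\leq p_i^*u\}.
\]
This set is closed under joins because $\alpha_i$ preserves them, and under finite meets because $\alpha_i$ is monotone. So $A_i=\OO Q_i$ for a locale $Q_i$. By (\ref{idem}), $p_i^*$ maps $A_i$ into $A_{i+1}$, which gives a tower $Q$ and a map $q:X\to Q$. Also by (\ref{idem}), $\alpha_i$ maps $\OO X_i$ into $A_{i+1}$, and these maps define a join semilattice homomorphism $\gamma:\bS^X\to\bS^Q$. We have $\bS^q\gamma=\alpha$, and $\gamma\bS^q=Id$ since $\alpha_i=p_i^*$ on $A_i$.

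For a deflationary meet semilattice homomorphism the inequalities are reversed, and the $\alpha_i$ preserve finite meets and directed joins. Now $A_i$ is closed under finite meets because $\alpha_i$ preserves them, and under joins because $\alpha_i$ is monotone. The rest of the argument is unchanged.
\end{proof}

\subsection{The group}
From now on we work over the classical category of sets. A finite poset is regarded as a locale whose opens are its upper sets. Pullbacks of such locales are pullbacks of posets. Since coproducts of locales are disjoint and stable under pullback, the same is true for coproducts of finite posets.

For $n\geq1$ let $B^n$ be the chain $0<1<\dots<n$; superscripts in this subsection are only indices. We define some finite posets over $B^n$. An element with subscript $j$ always lies over $j$.

The poset $G^n$ consists of a chain $1_0<1_1<\dots<1_n$ and further elements $\sigma_2,\dots,\sigma_n$. The only strict inequality involving $\sigma_j$ is $1_0<\sigma_j$. Make each fibre a group, with unit $1_j$. A strict inequality in $G^n\times_{B^n}G^n$ either involves only units or starts at $(1_0,1_0)$. As $1_0$ is the least element of $G^n$, multiplication is monotone. So $G^n$ is an abelian group over $B^n$, whose inversion map is the identity.

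The poset $Y^n$ has an element $y$ over $0$, elements $z$ and $x_1$ over $1$, and elements $x_j$ and $x_j'$ for $2\leq j\leq n$. Its only strict inequalities are
\[
y<z,\qquad x_j<x'_{j+1}\quad(1\leq j<n).
\]
Put $Y^n(0)=Y^n$. For $m\geq1$ let $Y^n(m)$ be obtained from $Y^n$ by identifying $z$ with $x_1$ and adding, for those elements that exist, the inequalities
\[
y<x_j\quad(j\leq m),\qquad y<x'_j\quad(j\leq m+1).
\]
The resulting relation is already transitive. There are evident monotone surjections $Y^n(m)\to Y^n(m+1)$. We let $\sigma_j$ act by exchanging $x_j$ and $x_j'$.

\begin{lemma}\label{shift}
The action defines monotone maps $G^n\times_{B^n}Y^n\to Y^n$ and, for all $m\geq0$, $G^n\times_{B^n}Y^n(m)\to Y^n(m+1)$.
\end{lemma}
\begin{proof}
Let $(g,v)<(g',v')$ in $G^n\times_{B^n}Y^n(m)$. All fibres are antichains, so $g<g'$ and $v<v'$. If $g$ and $g'$ are both units there is nothing to check. Otherwise $g=1_0$, $v=y$ and $g'=\sigma_j$ for some $j\geq2$. Then $y<v'$ forces $m\geq1$ and $j\leq m+1$. In $Y^n(m+1)$ the element $y$ is therefore below both elements over $j$, and so below $\sigma_jv'$.
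\end{proof}

Let $B$, $G$ and $Y$ be the coproducts over $n\geq1$ of the $B^n$, $G^n$ and $Y^n$. Put
\[
\C=\Tow(\Loc/B).
\]
As $\Loc/B\simeq\Loc_{Sh(B)}$ (\cite{JT84}), Proposition \ref{towers} applies to $\C$. The constant tower $G$ is an abelian group of $\C$, and the constant tower $Y$ is a $G$-object. We write $y^n$, $z^n$, $x_j^n$ and $x_j'^{\,n}$ for the points of $Y$ in its $n$th summand.

Let $X_i$ be the discrete locale $\{n\mid n>i\}$, with $n$ lying over $1\in B^n$. With the inclusions as transition maps these form a tower $X$, on which we let $G$ act trivially. Since $G^n$ is trivial over $1$, the formulas $f(n)=z^n$ and $g(n)=x_1^n$ define $G$-homomorphisms $f,g:X\rightrightarrows Y$. Because $Y$ is constant, a morphism $q:Y\to Q$ of $\C$ is just a compatible family of maps $q_i:Y\to Q_i$.

\begin{lemma}\label{forced}
Let $q:Y\to Q$ be a $G$-homomorphism with $qf=qg$. For each $i\geq0$ and $j\geq1$ we have $q_i(y^n)\sqsubseteq q_i(x_j^n)$ for all sufficiently large $n$.
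\end{lemma}
\begin{proof}
We use induction on $j$, treating all $i$ together. The equation $qf=qg$ says that $q_i(z^n)=q_i(x_1^n)$ for all large $n$. Since $y^n<z^n$, this gives the case $j=1$.

Assume the claim for $j$, and fix $i$. The $i$th component of the action on $Q$ is represented by a map $a:G\times_BQ_l\to Q_i$ for some $l$. As $q$ is a $G$-homomorphism and $G\times_BY$ is constant, $a(Id\times q_l)$ equals the action on $Y$ followed by $q_i$. For large $n$ we have $q_l(y^n)\sqsubseteq q_l(x_j^n)\sqsubseteq q_l(x_{j+1}'^{\,n})$. Since $1_0<\sigma_{j+1}$ in $G^n$, it follows that
\[
(1_0,q_l(y^n))\sqsubseteq(\sigma_{j+1},q_l(x_{j+1}'^{\,n}))
\]
as points of $G\times_BQ_l$. Applying $a$ gives $q_i(y^n)\sqsubseteq q_i(x_{j+1}^n)$.
\end{proof}

A diagonal argument completes the example.

\begin{theorem}\label{counter}
The category $\C$ satisfies Axioms 1--8 and $G$ is an abelian group in $\C$, but $f$ and $g$ have no coequalizer in $[G,\C]$. Hence Axioms 1--8 are not $G$-stable for arbitrary internal groups.
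\end{theorem}
\begin{proof}
Let $q:Y\to Q$ be any $G$-homomorphism with $qf=qg$. We construct another that does not factor through it. By Lemma \ref{forced} there are integers $1\leq N_1<N_2<\cdots$ with
\begin{equation}\label{diag}
q_j(y^{N_j})\sqsubseteq q_j(x_j^{N_j})\qquad(j\geq1).
\end{equation}
Let $\varphi(n)$ be the number of $j$ with $N_j<n$. Then $\varphi(N_j)=j-1$, and $\varphi(n)$ tends to infinity. Put
\[
W_i=\coprod_{n\geq1}Y^n\big(\max(\varphi(n)-i,0)\big).
\]
The evident surjections make $W$ a tower and give a morphism $w:Y\to W$. By Lemma \ref{shift} the action defines maps $G\times_BW_{i+1}\to W_i$. These are compatible with the transition maps, so they define a morphism $G\times W\to W$ of $\C$. The unit and associative laws hold, as equations between maps $W_{i+1}\to W_i$ and $G\times_BG\times_BW_{i+2}\to W_i$, because they hold on elements. So $W$ is a $G$-object and $w$ is a $G$-homomorphism.

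For each $i$, the map $w_i$ identifies $z^n$ with $x_1^n$ whenever $\varphi(n)>i$. This covers all but finitely many $n$, so $wf=wg$.

Suppose that $w$ factors through $q$. Then $w_0$ factors through $q_j$ for some $j\geq2$. By (\ref{diag}) we get $y\leq x_j$ in the summand of $W_0$ with index $N_j$. That summand is $Y^{N_j}(j-1)$, in which $y\not\leq x_j$. This is a contradiction.
\end{proof}

\section{A stable form of the coequalizer axiom}

Theorem \ref{counter} shows that Axiom 8 must be either dropped or strengthened if stability under every group is wanted. Theorem \ref{locales} shows that it can be strengthened while keeping locales as a model.

\medskip
{\bf Axiom 8$'$.} \emph{$[\bG,\C]$ has coequalizers for every internal groupoid $\bG$.}
\medskip

Taking $\bG$ trivial gives Axiom 8. Any property that implies Axiom 8 and is stable under all groupoids must imply Axiom 8$'$, so nothing weaker will do.

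\begin{corollary}
Axioms 1--7 and 8$'$ are jointly stable under all internal groupoids. They hold in $\Loc_\E$ for every topos $\E$ with a natural numbers object, and they are strictly stronger than Axioms 1--8.
\end{corollary}
\begin{proof}
The second sentence follows from Theorems \ref{locales} and \ref{counter}. For the first, let $\bH$ be a groupoid in $[\bG,\C]$. An $\bH$-object of $[\bG,\C]$ is an object of $\C$ over $H_0$, with an action of $\bH$ and an action of $\bG$ lifting the one on $H_0$, such that $g(hx)=(gh)(gx)$. These are exactly the actions of the usual semidirect product groupoid in $\C$. Its object of objects is $H_0$ and its object of arrows is $G_1\times_{G_0}H_1$, with composition $(g',h')(g,h)=(g'g,(g^{-1}h')\circ h)$; the arrow $(g,h)$ acts by $x\mapsto g(hx)$. So Axiom 8$'$ for $\C$ provides coequalizers in $[\bH,[\bG,\C]]$.
\end{proof}

\end{document}
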